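\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\tW}{\widetilde{W}}

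\title[Instantons and Stable Bundles on $\CP^2_q$]{Instantons and Stable Bundles on the\\ Quantum Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Donaldson--Uhlenbeck--Yau theorem for the quantum projective plane $\CP^2_q$, for every $0<q<1$ and for algebraic vector bundles of any rank, with no symmetry assumed. An indecomposable bundle carries a Hermite--Einstein metric if and only if it is stable. The Haar state is not a trace, and the slope which enters is not a topological number: it is defined by linear matrix inequalities on the module of sections. As an application, for every $k\geq 1$ and $q$ close to $1$ we obtain a $2k$-dimensional family of abelian instantons with second Chern number $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler surface the instanton equation is a problem of algebraic geometry. Donaldson \cite{Don85} proved for projective surfaces, and Uhlenbeck and Yau \cite{UY86} for all compact K\"ahler manifolds, that an indecomposable holomorphic bundle has a Hermite--Einstein metric exactly when it is stable. On a surface, the Hermite--Einstein condition says that the curvature is anti-selfdual (ASD) up to a constant multiple of the K\"ahler form. We call such connections instantons.

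Gauge theory on the quantum projective plane $\CP^2_q$ began with the work of D'Andrea and Landi, who found the monopoles \cite{DL10} and, for the reversed orientation, a family of one-instantons \cite{DL15}. These solutions, like the covariant connections on other quantum flag manifolds \cite{DKOSS}, are given by explicit formul{\ae}. On the algebraic side, the holomorphic sections of the monopole bundles form a quantum polynomial ring $S$ \cite{KM11}, and the vector bundles over such a ring come in large moduli spaces \cite{NS07}. A noncommutative Donaldson--Uhlenbeck--Yau theorem has long been expected to turn bundles of this kind into instantons (cf.~\cite{BN03}). For the present state of the comparison between algebraic and differential geometry on the quantum projective line see \cite{AKL26}.

Here we prove such a theorem for $\CP^2_q$ with its standard orientation. The main difficulty is that the Haar state is not a trace. For a bundle without symmetry we have at our disposal neither a Chern--Weil formula for the degree nor a Donaldson functional, and the notion of slope has to be found anew.

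It is the following. Let $V$ be a graded module over the ring $S$, whose generators are $z_1,z_2,z_3$. Its slope $\mu(V)$ is the infimum of the numbers $\mu$ for which the spaces $V_m$, $m\gg0$, carry non-zero positive semidefinite Hermitian forms with
$$
\|s\|^2=\sum\nolimits_i q^{2i-2}\|sz_i\|^2\;,\qquad
\Big\|\sum\nolimits_i s_iz_i\Big\|^2\leq\frac{1-q^{2(m+\mu+1)}}{1-q^{2(m+\mu+3)}}\sum\nolimits_i\|s_i\|^2\;.
$$
A bundle is stable if each proper quotient of its module of sections $M$ has slope larger than $\mu(M)$. Our main result, Theorem~\ref{thm}, says that \emph{a bundle is stable if and only if it is indecomposable and has a Hermite--Einstein metric}. The metric is unique up to scale, and the selfdual part of its curvature is
$$
F^+=\frac{1-q^{2\mu(M)}}{1-q^2}\;\omega_q\;,
$$
with $\omega_q$ the K\"ahler form. As on a non-K\"ahler manifold \cite{LY87}, the slope of a sheaf is not determined by its Chern classes (Remark~\ref{rem:lines}).

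The criterion can be verified. We show in Sec.~\ref{sec:ab} that all line bundles with $c_1=0$ and $c_2=k$ are stable when $q^{4k}>\sqrt3-1$. This gives families of $\mathrm U(1)$-instantons of complex dimension $2k$. They have no classical counterpart, and are compact analogues of those of Nekrasov and Schwarz \cite{NS98}.

The proof replaces integration by positivity. We use a continuity method, as in \cite{UY86}, but treat the equation as an eigenvalue problem for an order-preserving map, in the spirit of nonlinear Perron--Frobenius theory \cite{GG04,Lin21}. The a priori estimate is an operator version of a regularity argument for harmonic maps \cite{Caf82}. If the method fails, it leaves two degenerate metrics which annihilate each other, and the crucial step (Sec.~\ref{sec:alg}) is to extract from them an \emph{algebraic} subsheaf. This takes the place of the theorem of \cite{UY86} on weakly holomorphic subbundles; it borrows the counting by hyperplane sections of \cite{Mum66} and the pairing of vanishing theorems of \cite{DLP85}. For $q=1$, conditions on spaces of sections similar to the ones above occur in the theory of balanced metrics \cite{Wan02,And19}.

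We deal with algebraic bundles, and with metrics whose first derivatives and Laplacian are continuous. Higher regularity, and holomorphic structures on arbitrary projective modules, are not discussed. Nor do we compare our notion of stability with Mumford's in rank greater than one.

\medskip
\noindent{\bf Notations.}\\
We fix $0<q<1$ and put $\kappa:=1-q^4$. In sums of generators, $i$ runs over $1,2,3$ and $j$ over $1,2$. Modules are right modules. For a positive operator $g$ we write $\langle\xi,\eta\rangle_g:=\langle\xi,g\eta\rangle$ and $\|\xi\|_g^2:=\langle\xi,\xi\rangle_g$. The letter $C$ denotes constants which may change from line to line.

\section{The base space and the bundles}

\subsection{The quantum sphere and its Fock representation}
We follow the conventions of \cite[Sec.~2]{DL15}. The algebra $\A(\mathrm{SU}_q(3))$ has generators $u^i_j$. The elements $z_i:=u^3_i$ generate the $*$-algebra of the sphere $\mathrm S^5_q$, and satisfy $z_iz_j=qz_jz_i$ for $i<j$ and $\sum_iz_iz_i^*=1$. Let $L_n$ be the part of degree $n$ of this algebra, with $\deg z_i=1=-\deg z_i^*$. Then $\A:=L_0$ is the algebra of $\CP^2_q$, generated by $p_{ij}=z_i^*z_j$, and the $L_n$ are projective $\A$-modules. The $z_i$ alone generate the graded ring $S=\bigoplus_nS_n$.

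Let $H=\ell^2(\N^2)$, with basis $e_{k,l}$ and $e_0:=e_{0,0}$, and let $H_0$ be the linear span of the basis. Define
$$
t_1e_{k,l}=\sqrt{1-q^{2k+2}}\,e_{k+1,l}\;,\qquad t_2e_{k,l}=\sqrt{1-q^{2l+2}}\,e_{k,l+1}\;.
$$
We regard $k$ and $l$ as diagonal operators, and use the representation
\begin{equation}\label{eq:rep}
(u^i_j)=\begin{pmatrix}t_1^*&-q^{k+1}&0\\ q^kt_2^*&t_1t_2^*&-q^{l+1}\\ q^{k+l}&q^lt_1&t_2\end{pmatrix}.
\end{equation}
It is faithful and irreducible on $\A$ \cite{VS91}. Hence it is faithful on each equivariant module, since the Hermitian structure of such a module takes values in $\A$. We denote by $\CC$ the norm closure of $\A$. Note that $s\mapsto se_0$ maps $S_n$ bijectively onto the span of the $e_{k,l}$ with $k+l\leq n$.

With $\nu_k:=(q^{-2k-2}-1)^{1/2}$, so that $\nu_{-1}=0$, define the unbounded operators
$$
W_1e_{k,l}=q^{-l}\nu_k\,e_{k+1,l}\;,\qquad W_2e_{k,l}=\nu_l\,e_{k,l+1}\;,\qquad \sN=q^{-2(k+l)}\;.
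$$
The $W_j$ are twisted creation operators in the sense of \cite{PW89}. On basis vectors one checks that
\begin{gather}
W_2W_1=qW_1W_2\;,\qquad W_2W_1^*=qW_1^*W_2\;,\notag\\
z_iW_j=qW_jz_i\;,\qquad z_iW_j^*-qW_j^*z_i=(q^{-1}-q)\,u^j_i\;,\label{eq:zW}\\
Y:=\sum\nolimits_jW_jW_j^*=\sN-1\;,\qquad Y':=\sum\nolimits_jq^{2j}W_j^*W_j=\sN-q^4=Y+\kappa\;.\label{eq:Y}
\end{gather}
Let $H_1$ be the domain of $\sN^{1/2}$, with graph norm $\|\cdot\|_1$. By \eqref{eq:Y} it is the common domain of the $W_j$, and also of the $W_j^*$. It is compactly embedded in $H$.

\begin{lemma}\label{lem:basis}
\textup{(i)} For all large $n$, an element of $L_m$ can be written in a unique way as $\sum_{|\alpha|=n}s_\alpha(z^\alpha)^*$, with $s_\alpha\in S_{m+n}$.

\textup{(ii)} A bounded operator $T$ on $H$ with $TW_j=q^nW_jT$ belongs to $S_n$.
\end{lemma}
\begin{proof}
(i) For existence, move the $z_i^*$ to the right and insert $1=\sum_iz_iz_i^*$. Suppose that such a sum vanishes. Choose $(\alpha_2,\alpha_3)$ minimal with $s_\alpha\neq0$, and apply the sum to $e_{\alpha_2,\alpha_3}$. This gives $s_\alpha e_0=0$, a contradiction.

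(ii) We have $TW_1^me_0=q^{nm}W_1^mTe_0$ and $\|W_1^me_{k,l}\|\geq q^{-m(k+l)}\|W_1^me_0\|$. So $Te_0$ has no component with $k+l>n$. Thus $Te_0=se_0$ with $s\in S_n$, and $T=s$ because $e_0$ is cyclic for the $W_j$.
\end{proof}

\subsection{Algebraic vector bundles}\label{sec:bundles}
Let $\psi$ be a matrix with $N$ columns and entries in some $S_n$. Assume that it has constant rank, in the sense that $\psi\chi\psi=\psi$ for a matrix $\chi$ over $L_{-n}$. For an integer $b$ put
$$
M:=\ker\psi\subset S(b)^N\;,\qquad E:=\ker\psi\subset L_b^N\;,
$$
where $S(b)_m=S_{b+m}$. We call $M$, or $E$, a \emph{bundle}, and always assume it to be non-zero. Its rank $r$ is defined by $\dim M_m=\frac12rm^2+O(m)$. The $\A$-module $E$ is projective, being the range of the idempotent $P_0:=1-\chi\psi$.

These are exactly the vector bundles of noncommutative algebraic geometry, that is the finitely generated reflexive graded $S$-modules \cite{NS07}. Indeed, let $M$ be reflexive and choose $b$ such that the dual module is generated, in large degrees, by its part of degree $b$. Take a free resolution of a module which agrees with the dual in large degrees, has its generators in degree $b$, and has its relations in a single degree. Dualizing gives a finite complex $0\to M\to S(b)^N\stackrel{\psi}{\to}\cdots$ which is exact in large degrees. By Lemma~\ref{lem:basis}(i) it stays exact when each $S(n)$ is replaced by $L_n$. It then splits, and this provides $\chi$.

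Let $\HH=\ker\psi\subset H^N$, let $P$ be the orthogonal projection onto $\HH$, and put $\HH_0=\HH\cap H_0^N$ and $\HH_1=\HH\cap H_1^N$. Then $\HH_0=P_0H_0^N=\bigcup_mM_me_0$ is dense in $\HH$ and in $\HH_1$. The operators
$$
Z_j:=q^bW_j
$$
on $H^N$ map $\HH_1$ to $\HH$. By \eqref{eq:zW} and Lemma~\ref{lem:basis}(ii), the elements of $M_m$ are precisely the bounded operators $s:H\to\HH$ with
\begin{equation}\label{eq:hol}
Z_js=q^{-m}sW_j\;.
\end{equation}
Fix $b'$ such that $M_{b'}$ generates $M$ in large degrees, and let $\phi$ be a matrix whose columns are a basis of $M_{b'}$. Since $\psi P_0=0$, Lemma~\ref{lem:basis}(i) shows that $P_0=\phi\phi'$ for some matrix $\phi'$ over the sphere algebra.

\section{The differential structure}

\subsection{The differential calculus}
We use the calculus of \cite[Sec.~3]{DL15}. Its forms of type $(0,1)$ and $(1,0)$ are columns with two entries, which we represent by \eqref{eq:rep}. Comparing the formul{\ae} for $\partial p_{ij}$ and $\bar\partial p_{ij}$ given there with \eqref{eq:zW}, one finds $\dd a=\vartheta a-a\vartheta$, where
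$$
\vartheta^{0,1}=\frac{\mathrm i}{1-q^2}\binom{q^{-1/2}W_1}{-q^{1/2}W_2}\;,\qquad
\vartheta^{1,0}=\frac{-\mathrm i}{1-q^2}\binom{W_2^*}{W_1^*}\;.
$$
For the standard orientation, the selfdual two-forms are $\Omega^{2,0}\oplus\A\,\omega_q\oplus\Omega^{0,2}$. Write $(\,\cdot\,)_s$ for the component along $\omega_q$, and put $\mathsf b(v,v')=q^{1/2}v_1v_2'-q^{-1/2}v_2v_1'$. For $v\in\Omega^{0,1}$ and $v'\in\Omega^{1,0}$, covariance gives, up to a common factor,
$$
(v\wedge v')_s=\mathsf b(v,v')\;,\qquad (v'\wedge v)_s=t\,\mathsf b(v',v)\;.
$$
The constant $t$ is dictated by the Leibniz rule. Indeed $p\,\dd p=\partial p$ has zero $q$-trace, so $\sum_{i,i'}q^{6-2i}\,\dd p_{ii'}\wedge\dd p_{i'i}=0$. By the orthogonality relations \cite[Lemma~2.1]{DL15} this reads $q^2+q^4=t(q+q^{-1})$, that is $t=q^3$. (We use this value in place of the factor $q^{-3s/2}$ of \cite{DL15}.) Consequently $(\vartheta\wedge\vartheta)_s$ is a multiple of $Y'-Y=\kappa$. As this is a constant, $(\dd\omega)_s=(\vartheta\wedge\omega+\omega\wedge\vartheta)_s$ for every one-form $\omega$.

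\subsection{The Laplacian}
For a bounded operator $a$ on $H^N$ define, as forms on $H_0^N$,
$$
\Phi(a)=\sum\nolimits_jq^{2j}W_j^*aW_j\;,\qquad\Psi(a)=\sum\nolimits_jW_jaW_j^*\;,
$$
$$
\Delta a=\Phi(a)+\Psi(a)-Y'a-aY\;.
$$
For $a\in\A$, the element $\Delta a$ is a fixed multiple of $(\partial\bar\partial a)_s$. We write $\|\nabla a\|$ for the sum of the norms of the four commutators $[W_j,a]$ and $[W_j^*,a]$. The Leibniz rule is
\begin{equation}\label{eq:Leib}
\Delta(a^*a')-(\Delta a^*)a'-a^*\Delta a'=\sum\nolimits_j\big(q^{2j}[W_j,a]^*[W_j,a']+[W_j^*,a]^*[W_j^*,a']\big)\;.
\end{equation}
The following facts are proved in Appendix~\ref{app}. They hold for matrices of any size.

\begin{prop}\label{prop:lap}
\textup{(i)} If $a=a^*$ is bounded and $\Delta a\geq\lambda a$ for some $\lambda>0$, then $a\leq0$.

\textup{(ii)} The closure of $\Delta|_\A$ generates a semigroup of unital completely positive maps of $\CC$. Its domain $\D$, with the graph norm, is compactly embedded in $\CC$.

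\textup{(iii)} For $a\in\D$ one has $\|\nabla a\|^2\leq C\|a\|\,\|\Delta a\|$.

\textup{(iv)} Let $a_n\geq0$ be a bounded sequence with $\Delta a_n\geq-C$. If $a_n\to0$ weakly, then $\|a_n\|\to0$.
\end{prop}

By (iii) and \eqref{eq:Leib}, $M_N(\D)$ is a Banach $*$-algebra which preserves $H_1^N$ and satisfies $\|a^2\|_\D\leq C\|a\|\,\|a\|_\D$. Spectral radii in $M_N(\D)$ and in $M_N(\CC)$ therefore agree, and $M_N(\D)$ is closed under inversion. In particular it contains $P=P_0(P_0+P_0^*-1)^{-1}$. Put
$$
\D_E=PM_N(\D)P\;,\qquad\CC_E=PM_N(\CC)P\;,\qquad\Delta_Ex=P(\Delta x)P\;.
$$
Operators on $\HH$, and their inverses, are extended by zero to $H^N$. Since the $W_j$ map $\HH_1$ to $\HH$,
$$
\Theta:=-\Delta_EP=\sum\nolimits_jPW_j(1-P)W_j^*P\geq0\;.
$$

\begin{lemma}\label{lem:res}
For $x\in\D_E$ one has $\|\Delta x\|\leq C(\|\Delta_Ex\|+\|x\|)$. For large $\lambda$, the resolvent $R_\lambda=\lambda(\lambda-\Delta_E)^{-1}:\CC_E\to\D_E$ exists and is a positive contraction of $\CC_E$.
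\end{lemma}
\begin{proof}
By \eqref{eq:Leib}, the commutator of $\Delta$ with the projection $x\mapsto PxP$ is bounded by $C(\|x\|+\|\nabla x\|)$. Together with Proposition~\ref{prop:lap}(iii) this gives the inequality. It also shows that, for large $\lambda$, the block diagonal part of $\lambda-\Delta$ with respect to this projection is invertible.

Let $(\lambda-\Delta_E)x\geq0$ with $x=x^*$, and suppose that the bottom $-m$ of the spectrum of $x$ is negative. Choose a state of $\CC_E$ which vanishes on $x+mP\geq0$. By positivity of the semigroup, it is non-negative on $\Delta_E(x+mP)$, hence on $\Delta_Ex$. So it is negative on $(\lambda-\Delta_E)x$, which is absurd. Thus $R_\lambda$ is positive, and $R_\lambda P\leq P$ because $\Theta\geq0$.
\end{proof}

\subsection{Metrics and their curvature}
A \emph{metric} on $E$ is a positive invertible element $h$ of $\D_E$. By \eqref{eq:zW}, the monopole connection on $L_b$ is $\xi\mapsto q^b\vartheta\xi-\xi\vartheta$, and its $(0,1)$ part preserves $E$. The unique connection on $E$ with this $(0,1)$ part which is Hermitian for $h$ is
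$$
\xi\mapsto\vartheta_h\xi-\xi\vartheta\;,
$$
where $\vartheta_h$ is obtained from $\vartheta$ on replacing $W_j$ and $W_j^*$ by $Z_j$ and $h^{-1}Z_j^*h$. Its curvature $F_h$ has type $(1,1)$, and $(F_h)_s=(\vartheta_h\wedge\vartheta_h-\vartheta\wedge\vartheta)_s$. The normalization is fixed by the fact that $L_1$ has curvature $\omega_q$ \cite[Sec.~4.1]{DL15}. So the selfdual part of $F_h$ is
\begin{equation}\label{eq:F}
F_h^+=\frac{1-\kappa^{-1}h^{-1}\K(h)}{1-q^2}\;\omega_q\;,
\end{equation}
with
$$
\K(h):=\sum\nolimits_jP\big(q^{2j}Z_j^*hZ_j-hZ_jh^{-1}Z_j^*h\big)P\;.
$$
The metric is \emph{Hermite--Einstein}, and its connection is an \emph{instanton}, if $\K(h)=ch$ for a real number $c$. Substituting $W_j^*h=hW_j^*+[W_j^*,h]$ gives
\begin{equation}\label{eq:K}
q^{-2b}\K(h)=\Delta_Eh+\kappa h+\Theta h+h\Theta-\sum\nolimits_jP[W_j^*,h]^*h^{-1}[W_j^*,h]P\;.
\end{equation}
Thus $\K$ is a smooth map from metrics to $\CC_E$.

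\section{Instantons on $\CP^2_q$}

\subsection{Slope and stability}
Let $V$ be a finitely generated graded $S$-module, and put
$$
\sr(t)=\frac{1-q^{2t+2}}{1-q^{2t+6}}\;.
$$
A \emph{$\mu$-system} on $V$ is a sequence of non-zero positive semidefinite Hermitian forms on the spaces $V_m$, $m\gg0$, such that for all $s,s_i\in V_m$
\begin{subequations}
\begin{align}
\|s\|^2&=\sum\nolimits_iq^{2i-2}\|sz_i\|^2\;,\label{eq:sysA}\\
\Big\|\sum\nolimits_is_iz_i\Big\|^2&\leq\sr(m+\mu)\sum\nolimits_i\|s_i\|^2\;.\label{eq:sysB}
\end{align}
\end{subequations}
Up to any given degree, these are finitely many linear matrix inequalities. The \emph{slope} $\mu(V)$ is the infimum of the real numbers $\mu$ for which a $\mu$-system exists, with $\inf\emptyset=+\infty$. A bundle $M$ is \emph{stable} if $\mu(M/I)>\mu(M)$ for every non-zero graded submodule $I$.

To see the meaning of the definition, let $q\to1$, take definite forms on a module of positive rank, and take traces. One gets
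$$
\frac{\dim V_m}{\dim V_{m+1}}\leq\frac{m+\mu+1}{m+\mu+3}\;,
$$
which for large $m$ implies $c_1(V)/\mathrm{rk}(V)\leq\mu$. So $\mu(V)$ plays the role of the least slope of a quotient of $V$.

\begin{thm}\label{thm}
For any $0<q<1$ and any bundle $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is stable;
\item[(ii)] $M$ is indecomposable and $E$ has a Hermite--Einstein metric $h$.
\end{enumerate}
In this case $h$ is unique up to a positive factor, and $F_h^+=\dfrac{1-q^{2\mu(M)}}{1-q^2}\,\omega_q$. In particular, the connection is ASD if and only if $\mu(M)=0$.
\end{thm}

The proof is completed in Sec.~\ref{sec:proof}, after three groups of preliminary results.

\subsection{Degenerate metrics}
For a bounded operator $g\geq0$ on $\HH$ and $\xi\in\HH_1$, define
\begin{equation}\label{eq:inf}
\K(g)[\xi]=\inf_{\eta_1,\eta_2\in\HH_1}\sum\nolimits_j\big(q^{2j}\|Z_j\xi\|_g^2+\|\eta_j\|_g^2-2\re\langle\xi,Z_j\eta_j\rangle_g\big)\;.
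\end{equation}
If $g$ is invertible and preserves $\HH_1$, this equals $\sum_j(q^{2j}\|Z_j\xi\|_g^2-\|Z_j^*g\xi\|^2_{g^{-1}})$. So for metrics it is the quadratic form of the operator $\K(g)$ defined before. Being an infimum of linear functions of $g$, it satisfies
\begin{equation}\label{eq:super}
\K(g+g')\geq\K(g)+\K(g')\;,\qquad\K(tg)=t\K(g)\quad(t>0)\;.
\end{equation}
Let $\PP_c$ be the weakly closed cone of those $g\geq0$ with $\K(g)\geq cg$. By \eqref{eq:K}, $P\in\PP_{\kappa q^{2b}}$.

We note three consequences of \eqref{eq:inf}. Let $g\in\PP_c$. First, $|\langle\xi,Z_j\eta\rangle_g|\leq C\|\xi\|_1\|\eta\|_g$. As $[W_j,P]$ is bounded, it follows that $g$ preserves $\HH_1$. Second, the same estimate shows that the $Z_j$ map $\ker g\cap\HH_1$ to $\ker g$. Hence
$$
I_g:=\{s\in M:gs=0\}
$$
is a graded submodule, and a homogeneous $s$ lies in it as soon as $gse_0=0$. Third, for any $g\geq0$ we may take $\xi=\phi\zeta$ and $\eta_j=q^{-b'}\phi W_j^*\zeta$, which gives
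\begin{equation}\label{eq:subh}
q^{-2b'}(\Delta+\kappa)(\phi^*g\phi)\geq\phi^*\K(g)\phi\;.
\end{equation}
Recall that $P_0=\phi\phi'$. So by Proposition~\ref{prop:lap}(iv), \emph{if $\|g_n\|=1$ and $\K(g_n)\geq-C$, then no weak limit of the $g_n$ is zero}.

\begin{prop}\label{prop:sys}
Let $c=\kappa q^{2\mu}$. The formula
\begin{equation}\label{eq:form}
\|s\|^2=\sum\nolimits_{k,l}q^{2k+4l}\|se_{k,l}\|_g^2
\end{equation}
defines a $\mu$-system on $M$ for each non-zero $g\in\PP_c$, and every $\mu$-system on $M$ arises in this way.
\end{prop}
\begin{proof}
Put $\rho=q^{2k+4l}$, so that $\|s\|^2=\tr(\rho\,s^*gs)$. From \eqref{eq:rep}, \eqref{eq:zW} and the orthogonality relations one finds
\begin{gather*}
\sum\nolimits_iq^{2i-2}z_i\rho z_i^*=\rho\;,\qquad \rho W_j=q^{2j}W_j\rho\;,\\
\sum\nolimits_j(q^{2j-1}u^j_iW_j-W_ju^j_i)=\kappa z_i\;,\qquad
\sum\nolimits_ju^j_i\rho(u^j_{i'})^*=q^2\delta_{ii'}\rho-q^6z_i\rho z_{i'}^*\;.
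\end{gather*}
The first identity gives \eqref{eq:sysA}. Let $s_i\in M_m$, and put
$$
v=\sum\nolimits_is_iz_i\;,\qquad v_j=\sum\nolimits_is_iu^j_i\;,\qquad a=v^*gv\;,\qquad\epsilon=q^{2(m+\mu)}\;.
$$
In \eqref{eq:inf} take $\xi=ve_{k,l}$ and $\eta_j=q^{-m}(q^{-1}vW_j^*+\tau v_j)e_{k,l}$, with $\tau$ real. By \eqref{eq:hol}, the diagonal entries of
$$
q^{-2}(\Delta a+\kappa a)-\kappa\epsilon a+2\tau\re\sum\nolimits_j\Big(q^{-1}W_jv^*gv_j-v^*g\sum\nolimits_is_iW_ju^j_i\Big)+\tau^2\sum\nolimits_jv_j^*gv_j
$$
are non-negative. Sum them against $\rho\,t^{k+l}$ and let $t\uparrow1$. The term $\Delta a$ contributes
$$
\tr\big(a\rho\,t^{k+l}\{(1-t)^2t^{-1}Y-(1-t)\kappa\}\big)=O(1-t)\;.
$$
The other terms converge, since $\rho W_j$ is of trace class. The identities above then give
$$
(q^{-2}-\epsilon+2\tau)\kappa\|v\|^2+\tau^2\Big(q^2\sum\nolimits_i\|s_i\|^2-q^6\|v\|^2\Big)\geq0\;.
$$
For large $m$ and $\tau=\epsilon-q^{-2}$ this is \eqref{eq:sysB}.

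Conversely, take a $\mu$-system. By \eqref{eq:sysA} the sequence $\|sz_1^n\|^2$ decreases, and we define a form on $\HH_0$ by $\|se_0\|_g^2:=\lim_n\|sz_1^n\|^2$. Put $\varpi_k=\prod_{n=1}^k(1-q^{2n})^{1/2}$. These numbers are bounded below, and $z_3^lz_2^kz_1^ne_0=\varpi_k\varpi_le_{k,l}$. For $s$ of large degree, iteration of \eqref{eq:sysB} gives
$$
\Big\|\sum\nolimits_{k,l}c_{kl}\,sz_3^lz_2^kz_1^{n-k-l}\Big\|^2\leq\|s\|^2\sum\nolimits_{k,l}|c_{kl}|^2\;.
$$
Hence $\|s\zeta\|_g\leq C\|s\|\,\|\zeta\|$ for $\zeta\in H_0$. Applying this to the columns of $\phi$, with $b'$ large, we see that $g$ is bounded. Iteration of \eqref{eq:sysA} gives
$$
\|s\|^2=\sum_{k+l\leq n}q^{2k+4l}\frac{\varpi_n^2}{\varpi_k^2\varpi_l^2\varpi_{n-k-l}^2}\,\|sz_3^lz_2^kz_1^{n-k-l}\|^2\;,
$$
and \eqref{eq:form} follows by dominated convergence.

Finally, fix $\xi,\eta_j\in\HH_0$. For large $m$ define $s_i\in M_m$ by $s_1e_0=\xi$ and $s_{j+1}e_0=q^{m+1}\eta_j$. By \eqref{eq:hol}, the element $\sum_is_iz_i$ sends $e_0$ to $\xi+q^{2m+2}\sum_jZ_j\eta_j$, and
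$$
\|s_1\|^2=\|\xi\|_g^2+\frac{q^{2m}}{q^{-2}-1}\sum\nolimits_jq^{2j}\|Z_j\xi\|_g^2+O(q^{4m})\;.
$$
The other norms have the same expansion, and $\sr(m+\mu)=1-cq^{2m+2}+O(q^{4m})$. The terms of order $q^{2m+2}$ in \eqref{eq:sysB} say that the sum in \eqref{eq:inf} is at least $c\|\xi\|_g^2$. By density, $g\in\PP_c$.
\end{proof}

\begin{rem}\label{rem:lines}
The slope is not a function of the Hilbert polynomial. Consider the lines $V_\alpha=S/(z_3-\alpha z_2)S$, with $\alpha\geq0$. A system on $V_\alpha$ comes from some $g\in\PP_c$ on $H$ which kills $(W_2-\alpha W_1)e_0$. Put $r_k=\|W_1^{k+1}e_0\|_g^2/\|W_1^ke_0\|_g^2$ and $r_{-1}=0$. Then \eqref{eq:inf} gives
$$
q^2(1+\alpha^2q^{2k+2})r_k-(1+\alpha^2q^{2k-2})r_{k-1}\geq c\;.
$$
After multiplication by $q^{2k}(1+\alpha^2q^{2k})$ the sum over $k$ telescopes. Since $g$ is bounded, $\liminf q^{2k+2}r_k\leq1$, and we get $q^{2\mu(V_\alpha)}\leq(1+q^2+\alpha^2)^{-1}$. For $\alpha=0$, the projection onto $l=0$ gives equality.
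\end{rem}

We also need the inequality dual to \eqref{eq:inf}. By a \emph{weak metric} we mean a positive invertible operator on $\HH$ which maps $\HH_1$ onto itself.

\begin{lemma}\label{lem:dual}
Let $v$ be a weak metric with $\K(v)\leq cv-f$, where $f\geq0$ is bounded, and let $w=v^{-1}$. Then for all $\zeta,\eta_j\in H_1^N$
\begin{equation}\label{eq:dual}
\sum\nolimits_j\big(\|Z_j^*\zeta\|_w^2+q^{2j}\|\eta_j\|_w^2-2q^{2j}\re\langle\zeta,Z_j^*\eta_j\rangle_w\big)\geq-c\|\zeta\|_w^2\;.
\end{equation}
Moreover $q^{2b}\Delta w\geq wfw-cw$ and $\|w\zeta\|_1\leq C\|w\|\,\|\zeta\|_1$. If $f\geq P$, then $\|w\|\leq(c+1)^2/4$.
\end{lemma}
\begin{proof}
Evaluate the hypothesis on $\xi=w\zeta$. Since $PZ_j^*P=PZ_j^*$, we get
\begin{equation}\label{eq:dualB}
\sum\nolimits_jq^{2j}\|Z_j\xi\|_v^2+\langle\xi,f\xi\rangle\leq\sum\nolimits_j\|Z_j^*\zeta\|_w^2+c\|\zeta\|_w^2\;.
\end{equation}
This bounds $\|w\zeta\|_1$. Using $\|Z_j\xi\|_v^2\geq2\re\langle Z_j\xi,\eta_j\rangle-\|\eta_j\|_w^2$, we obtain \eqref{eq:dual} with the additional term $\langle\xi,f\xi\rangle$ on the right. The choice $\eta_j=Z_j\zeta$ gives $q^{2b}(\Delta w-\kappa w)\geq wfw-cw$. If $f\geq P$, it follows that $q^{2b}\Delta w\geq w-(c+1)^2/4$, and Proposition~\ref{prop:lap}(i) applies.
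\end{proof}

\begin{lemma}\label{lem:comp}
Let $h$ be a metric with $\K(h)=ch-f$.

\textup{(i)} If $f\geq P$, then $\PP_c=\{0\}$.

\textup{(ii)} If $f=0$ and $M$ is indecomposable, then $\PP_c$ consists of the multiples of $h$.
\end{lemma}
\begin{proof}
Let $0\neq g\in\PP_c$, scaled so that $\|h^{-1/2}gh^{-1/2}\|=1$. For $0\leq t<1$ the operator $v_t=h-tg$ is positive and invertible, and it preserves $\HH_1$. By \eqref{eq:super}, $\K(v_t)\leq cv_t-f$. This inequality gives $\|\xi\|_1\leq C\|v_t\xi\|_1$, locally uniformly in $t$. As $v_0$ is invertible on $\HH_1$, so is every $v_t$, and Lemma~\ref{lem:dual} applies. In case (i) it bounds $v_t^{-1}$ as $t\uparrow1$, which is absurd.

In case (ii), put $w_t=(1-t)v_t^{-1}$. The norms of these operators are bounded above and below, and $\Delta w_t\geq-C$. They converge strongly to $\pi h^{-1}$, where $\pi$ is the $h$-orthogonal projection onto $\ker(h-g)$. Proposition~\ref{prop:lap}(iv) shows that $\pi\neq0$, and Lemma~\ref{lem:dual} shows that $\pi$ preserves $\HH_1$.

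Let $\xi\in\pi\HH_1$, so that $g\xi=h\xi$. In \eqref{eq:inf} let $\eta_j$ tend to $h^{-1}Z_j^*h\xi$. Then
$$
c\|\xi\|_h^2\leq\K(h)[\xi]-\sum\nolimits_j\big(q^{2j}\|Z_j\xi\|_{h-g}^2+\|h^{-1}Z_j^*h\xi\|^2_{h-g}\big)\;.
$$
Since $\K(h)=ch$, the last sum vanishes. So the range of $\pi$ is invariant under the $Z_j$ and under their adjoints for $h$, and $\pi$ commutes with the $Z_j$. By \eqref{eq:hol}, $s\mapsto\pi s$ is a non-zero idempotent endomorphism of $M$. It must be the identity, so $g=h$.
\end{proof}

\subsection{The continuity method}
We begin with the a priori estimate.

\begin{prop}\label{prop:est}
A set of metrics on which $\|h\|$, $\|h^{-1}\|$ and $\|\K(h)\|$ are bounded is bounded in $\D_E$.
\end{prop}
\begin{proof}
All constants are uniform over the set. By \eqref{eq:K} and Lemma~\ref{lem:dual}, both $\Delta_Eh$ and $\Delta_Eh^{-1}$ are bounded below. Hence, for large $\lambda$,
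\begin{equation}\label{eq:mv}
h\leq R_\lambda h+C\lambda^{-1}P\;,\qquad h^{-1}\leq R_\lambda h^{-1}+C\lambda^{-1}P\;.
\end{equation}
We claim that $\epsilon(\lambda):=\sup_h\|R_\lambda h-h\|$ tends to zero.

Put $y=R_\lambda h+C\lambda^{-1}P$ and $d=y-h\geq0$. The Laplacians of $y$ and $y^{-1}$ are $O(\lambda)$, and their gradients are $O(\lambda^{1/2})$. Let $\lambda'>\lambda$ and $\delta=(\lambda/\lambda')^{1/2}$. By \eqref{eq:Leib} and Proposition~\ref{prop:lap}(iii), up to errors $O(\delta)$ the map $R_{\lambda'}$ fixes $y^{\pm1}$ and commutes with left and right multiplication by $y^{-1}$. Now
$$
h^{-1}=y^{-1}+y^{-1}(d+dh^{-1}d)y^{-1}\;,\qquad0\leq dh^{-1}d\leq C_1d\;,
$$
with $C_1$ independent of $\lambda$. The second inequality in \eqref{eq:mv}, for $\lambda'$, therefore gives
$$
y^{-1}dy^{-1}\leq(1+C_1)\,y^{-1}(y-R_{\lambda'}h)y^{-1}+O(\delta)\;.
$$
In other words,
$$
R_{\lambda'}h-h\leq\frac{C_1}{1+C_1}\,d+O(\delta)\;.
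$$
The left side is bounded below by $-C/\lambda'$. Letting first $\lambda'$ and then $\lambda$ tend to infinity, we find $\limsup\epsilon\leq\frac{C_1}{1+C_1}\limsup\epsilon$. This proves the claim.

By \eqref{eq:K}, $\|\Delta_Eh\|\leq C(1+\|\nabla h\|^2)$. Applying Proposition~\ref{prop:lap}(iii) to $R_\lambda h$ and to $h-R_\lambda h$ gives
$$
\|\nabla h\|^2\leq C\lambda+C\epsilon(\lambda)\big(\lambda+\|\nabla h\|^2\big)\;.
$$
For a fixed large $\lambda$ this bounds $\|\nabla h\|$, and then $\|\Delta h\|$.
\end{proof}

A sequence of such metrics has a subsequence which converges together with its gradients, by Proposition~\ref{prop:lap}(ii) and (iii). If $\K(h)$ converges along it, then by \eqref{eq:K} it converges in $\D_E$.

\begin{prop}\label{prop:alt}
The slope $\mu(M)$ is finite. With $c=\kappa q^{2\mu(M)}$, at least one of the following holds:
\begin{enumerate}
\item[(a)] there is a metric with $\K(h)=ch$;
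\item[(b)] there are non-zero operators $g\in\PP_c$ and $w\geq0$ on $\HH$ such that $w$ satisfies \eqref{eq:dual} and $gw=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $c_0$ so large that $f:=c_0P-\K(P)\geq P$, and consider the equation
\begin{equation}\label{eq:cont}
\K(h)=c'h-f\;.
\end{equation}
It has the solution $h=P$ for $c'=c_0$.

The set of $c'$ for which it is solvable is open. Indeed, let $\K'$ be the derivative of $\K$ at a solution $h$. By \eqref{eq:K} and Lemma~\ref{lem:res}, the operator $c'-\K':\D_E\to\CC_E$ is Fredholm of index zero. Suppose that it kills $x=x^*$. By \eqref{eq:super}, $\K'(h)=\K(h)$ and $\K(v)\leq\K'(v)$ for every metric $v$. So as long as $v=h+tx$ is a metric, it satisfies $\K(v)\leq c'v-f$, and Lemma~\ref{lem:dual} bounds its inverse. Hence $h+tx$ is a metric for all real $t$, which forces $x=0$. The implicit function theorem now applies.

Let $(c,c_0]$ be the largest interval of this form on which \eqref{eq:cont} is solvable. By Lemma~\ref{lem:comp}(i), $\PP_{c'}=\{0\}$ for $c'>c$, and so $c\geq\kappa q^{2b}$. Take solutions $h_n$ for a sequence $c_n\downarrow c$. Their inverses are bounded, by Lemma~\ref{lem:dual}. If a subsequence of the $h_n$ were bounded, Proposition~\ref{prop:est} would give a solution for $c'=c$, contradicting openness. So $\|h_n\|\to\infty$.

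The metrics $g_n=h_n/\|h_n\|$ satisfy $\K(g_n)-c_ng_n\to0$. A weak limit $g$ is a non-zero element of $\PP_c$. By Proposition~\ref{prop:sys}, it follows that $c=\kappa q^{2\mu(M)}$. If $\|g_n^{-1}\|$ is bounded along a subsequence, Proposition~\ref{prop:est} gives (a).

Otherwise put $w_n=g_n^{-1}/\|g_n^{-1}\|$, so that $g_nw_n\to0$. By Lemma~\ref{lem:dual}, the $w_n$ satisfy \eqref{eq:dual} with constant $c_n$, they are uniformly bounded on $H_1^N$, and $\Delta w_n\geq-C$. A subsequence therefore converges strongly. Its limit $w$ is non-zero by Proposition~\ref{prop:lap}(iv), and (b) holds.
\end{proof}

\subsection{The destabilizing subsheaf}\label{sec:alg}
In case (b) the kernel of $g$ is a non-zero closed subspace of $\HH$. In general such a subspace need not contain a polynomial vector. Here it does.

\begin{prop}\label{prop:alg}
In case \textup{(b)} of Proposition~\ref{prop:alt}, the submodule $I_g$ is non-zero. If $M$ has rank one, then
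$$
\dim(M/I_g)_m\leq(p+b)\,m+O(1)\;,
$$
where $p$ is the least integer with $(q^{-2}-1)q^{-2p}>c$.
\end{prop}

The idea is to divide sections repeatedly by the equation of the line $z_3=0$, modulo the range of $w$. The inequality for $w$ allows the division to continue down to a degree in which the inequality for $g$ forces all sections to vanish. We need some notation and two lemmas.

Write $A=Z_1$ and $B=Z_2$, and let them act on all formal combinations of the basis vectors of $H^N$. They are injective. The range $\mathcal W$ of $w^{1/2}$ is contained in $\HH\cap\ker g$. Let $l_0$ be the least index $l$ which occurs in a vector of $\mathcal W$. Let $\HH'\supset\mathcal W$ be the space of vectors of $\HH$ supported in $l\geq l_0$, and let $\Pi$ be the projection onto the components with $l=l_0$. If $\xi\in\HH'$ and $\Pi\xi=0$, then $\xi=B\xi'$ with $\xi'\in\HH'$ and $\|\xi'\|\leq C\|\xi\|$. Indeed $B$ is bounded below, and it commutes with $\psi$ up to a scalar.

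On sequences $\sigma=(\sigma_k)_{k\geq0}$ of formal vectors define
$$
(D_m\sigma)_k=A\sigma_k-q^{-m}\nu_k\sigma_{k+1}\;,\qquad(\Sigma\sigma)_k=q^k\nu_k\sigma_{k+1}\;,\qquad(\Upsilon\sigma)_k=q^k\sigma_k\;.
$$
Then
\begin{equation}\label{eq:D}
qD_mB=BD_{m-1}\;,\qquad D_{m+1}\Sigma=\Sigma D_m\;,\qquad D_{m+1}\Upsilon=\Upsilon D_m\;.
\end{equation}
The space $X:=w^{1/2}\ell^2(\N,H^N)$ is preserved by $\Sigma$ and $\Upsilon$. Define the integer $m_0$ by
$$
\kappa q^{-2m_0}<c\leq\kappa q^{-2m_0-2}\;.
$$
Put $X_{m_0}=X$, and $X_m=X\cap(D_mX+BX_{m-1})$ for $m>m_0$.

\begin{lemma}\label{lem:solve}
One has $X\subset D_pX+BX$, and $X_m=X$ for all large $m$.
\end{lemma}
\begin{proof}
Fix integers $n$ and $d\geq1$, and put $\gamma_l=(q^{-2}-1)q^{-2(n+l)}$ for $1\leq l\leq d$. The mean of these numbers with weights $q^{4l}$ is
$$
\gamma=\frac{\kappa q^{-2n-4}}{1+q^{2d}}\;.
$$
As the $\gamma_l$ increase, there are $\beta_1,\dots,\beta_{d-1}>0$ such that, with $\beta_0=\beta_d=0$,
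$$
\gamma_l+\beta_l^2-q^{-4}\beta_{l-1}^2=\gamma\qquad(1\leq l\leq d)\;.
$$
We claim that if $\gamma>c$, then for any $f_l\in X$ the system
\begin{equation}\label{eq:system}
D_{n+l}x_l+By_{l-1}-\beta_ly_l=f_l\qquad(1\leq l\leq d)
\end{equation}
has a solution with all $x_l$ and $y_l$ in $X$.

By duality, it is enough to bound the formal adjoint from below in the seminorm of $w$. For a finitely supported family $\zeta_{l,k}\in H_0^N$, the square of the seminorm of the adjoint is
$$
\sum\nolimits_{l,k}\Big(\|A^*\zeta_{l,k}-q^{-n-l}\nu_{k-1}\zeta_{l,k-1}\|_w^2+\|B^*\zeta_{l,k}-\beta_{l-1}\zeta_{l-1,k}\|_w^2\Big)\;.
$$
Expand the squares, and apply \eqref{eq:dual} to each $\zeta_{l,k}$, with
$$
\eta_1=q^{-2-n-l}\nu_k\zeta_{l,k+1}\;,\qquad\eta_2=q^{-4}\beta_l\zeta_{l+1,k}\;.
$$
The mixed terms cancel. Since $\nu_k^2-q^{-2}\nu_{k-1}^2=q^{-2}-1$, the sum is at least $(\gamma-c)\sum_{l,k}\|\zeta_{l,k}\|_w^2$. This proves the claim.

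The first assertion is the case $d=1$, $n=p-1$. For the second take $n=m_0$, and $d$ so large that $1+q^{2d}<q^{-2}$. Then $\gamma>c$. Solve \eqref{eq:system} with $f_l=0$ for $l<d$. By induction $y_l\in X_{m_0+l}$ for $l<d$, and hence $f_d\in X_{m_0+d}$.
\end{proof}

For $m\geq m_0$ put
$$
\V_m=\{\sigma\in\ell^2(\N,\HH'):D_m\sigma\in X_m\}\;.
$$
Define subspaces by $\NN_{m_0}=\V_{m_0}$ and $\NN_m=\V_m\cap(X+B\NN_{m-1})$. For $s\in M_{m-l_0-1}z_3^{l_0}z_1$, the sequence $\sigma(s)_k:=se_{k,0}$ lies in $\ell^2(\N,\HH')$, and $D_m\sigma(s)=0$ by \eqref{eq:hol}. So $\sigma(s)\in\V_m$.

\begin{lemma}\label{lem:vanish}
If $\sigma(s)\in\NN_m$, then $s\in I_g$.
\end{lemma}
\begin{proof}
There are $\sigma^n\in\V_n$, for $m_0\leq n\leq m$, with $\sigma^m=\sigma(s)$ and $\sigma^n-B\sigma^{n-1}\in X$. For $n>m$ put $\sigma^n=B^{n-m}\sigma(s)$. Define
$$
\xi_{k,l}=\frac{q^{m_0l}}{\nu_0\cdots\nu_{l-1}}\;\sigma^{m_0+l}_k\;.
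$$
These vectors lie in $\HH_1$, since $A$ and $B$ map them to $H^N$. Modulo $\mathcal W\subset\ker g$ they satisfy
$$
A\xi_{k,l}\equiv q^{-m_0-l}\nu_k\,\xi_{k+1,l}\;,\qquad B\xi_{k,l}\equiv q^{-m_0}\nu_l\,\xi_{k,l+1}\;.
$$
They are also bounded. This is clear for $l<d:=m-m_0$. For $l\geq d$, the vector $\xi_{k,l}$ is a bounded multiple of $se_{k,l-d}$, by \eqref{eq:hol} and the inequality $q^{-d}\nu_{l-d}\leq\nu_l$.

Let $a$ be the diagonal operator on $H$ with entries $\|\xi_{k,l}\|_g^2$. In \eqref{eq:inf} take
$$
\xi=\xi_{k,l}\;,\qquad\eta_1=q^{-m_0-l}\nu_{k-1}\xi_{k-1,l}\;,\qquad\eta_2=q^{-m_0}\nu_{l-1}\xi_{k,l-1}\;.
$$
This gives $q^{-2m_0}(\Delta a+\kappa a)\geq ca$. As $c>\kappa q^{-2m_0}$, Proposition~\ref{prop:lap}(i) gives $a=0$. Hence $gs=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
We bound the codimension of $\NN_m$ in $\V_m$. For $m>m_0$ put
\begin{align*}
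\mathcal T_m&=\{\tau_0:\tau\in\ell^2(\N,\Pi\HH')\,,\;D_m\tau=0\}\;,\\
\mathcal U_m&=\{\Pi x_0:x\in X\,,\;D_mx\in BX_{m-1}\}\;.
\end{align*}
The projection $\Pi$ commutes with $A$ and kills $B\HH'$, so $\mathcal U_m\subset\mathcal T_m$. A solution of $D_m\tau=0$ is determined by $\tau_0$.

For $\sigma\in\V_m$ write $D_m\sigma=D_mx+By$, with $x\in X$ and $y\in X_{m-1}$. Then $\sigma\mapsto\Pi(\sigma-x)_0$ is a well defined linear map $\V_m\to\mathcal T_m/\mathcal U_m$. If $\sigma$ is in its kernel, we can choose $x$ so that $\Pi(\sigma-x)=0$. Then $\sigma=x+B\sigma'$ with $\sigma'\in\ell^2(\N,\HH')$. By \eqref{eq:D}, $D_{m-1}\sigma'=qy$, so $\sigma'\in\V_{m-1}$. By induction,
\begin{equation}\label{eq:codim}
\dim\V_m/\NN_m\leq\sum\nolimits_{m_0<n\leq m}\dim\mathcal T_n/\mathcal U_n\;.
\end{equation}

Next we bound $\mathcal T_m$ from above. If $\tau_0$ has a non-zero component with index $(n,l_0)$, then $\|\tau_k\|$ is at least a constant times $q^{(m+b-l_0-n)k}$. So only indices $n<m+b-l_0$ occur. The components with $l=0$ of the vectors of $\HH_0$ form a submodule of $\C[A]^N$. This has rank at most $r$, because $\dim M_m/M_{m-1}z_3=rm+O(1)$. So there are at most $r$ coordinates which determine the remaining ones through linear relations with polynomial coefficients. The relations persist on the closure $\HH$. Since $\HH'\subset B^{l_0}\HH$, the same coordinates determine an element of $\Pi\HH'$. Thus $\mathcal T_m$ is finite-dimensional, and for large $m$
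$$
\dim\mathcal T_m\leq r(m+b-l_0)\;.
$$

Now we bound $\mathcal U_m$ from below. Choose $\zeta\in\mathcal W$ with $\Pi\zeta\neq0$ such that the lowest index $k$ occurring in $\Pi\zeta$ is as small as possible. By Lemma~\ref{lem:solve} there are $x,y\in X$ with $D_px+By=(\zeta,0,0,\dots)$. We have $\Pi x_1\neq0$, for otherwise $\Pi\zeta=A\Pi x_0$, against the choice of $\zeta$. Since $\Sigma$ kills $(\zeta,0,0,\dots)$, it follows from \eqref{eq:D} that $D_m$ maps the sequences
$$
\Upsilon^{m-p-n}\Sigma^nx\qquad(1\leq n\leq m-p)
$$
into $BX$, which equals $BX_{m-1}$ for large $m$. They give non-zero multiples of the independent vectors $A^{n-1}\Pi x_1$. So $\dim\mathcal U_m\geq m-p$ for large $m$.

The right side of \eqref{eq:codim} is therefore at most $\frac12(r-1)m^2+O(m)$. On the other hand, $\dim M_{m-l_0-1}=\frac12rm^2+O(m)$. For large $m$ there is thus some $s\neq0$ with $\sigma(s)\in\NN_m$, and $I_g\neq0$ by Lemma~\ref{lem:vanish}.

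If $r=1$, the right side of \eqref{eq:codim} is at most $(p+b-l_0)m+O(1)$. The subspace $M_{m-l_0-1}z_3^{l_0}$ has codimension $l_0m+O(1)$ in $M_{m-1}$, and $sz_1\in I_g$ implies $s\in I_g$. This gives the second assertion.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $M$ is stable. A system on a direct sum restricts to a system on one of the summands, and each summand is a quotient. So $M$ is indecomposable. Suppose that case (b) of Proposition~\ref{prop:alt} holds. By Proposition~\ref{prop:sys}, $g$ defines a $\mu(M)$-system on $M/I_g$, and $I_g\neq0$ by Proposition~\ref{prop:alg}. This contradicts stability. So case (a) holds.

Conversely, let $M$ be indecomposable and $\K(h)=ch$. By Lemma~\ref{lem:comp}(ii), $\PP_c$ consists of the multiples of $h$, and hence $\PP_{c'}=\{0\}$ for $c'>c$. Thus $c\geq\kappa q^{2b}>0$, and $c=\kappa q^{2\mu(M)}$ by Proposition~\ref{prop:sys}. This proves uniqueness and, with \eqref{eq:F}, the formula for $F_h^+$.

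Let $I\neq0$ be a graded submodule with $\mu(M/I)\leq\mu(M)$. Systems on $M/I$ give operators $g_n\in\PP_{c_n}$ of norm one, with $c_n\to c$, which kill $I$. A weak limit is a non-zero element of $\PP_c$ which kills $I$. This is impossible, since $h$ is invertible. So $M$ is stable.
\end{proof}

\section{Families of abelian instantons}\label{sec:ab}

The ring $S$ has many bundles of rank one besides the shifts $S(b)$. After a shift, such a line bundle has $\dim M_m=\binom{m+2}2-k$ for large $m$, and we then say that $c_1=0$ and $c_2=k$. The automorphism of the point scheme of $S$ has infinite order. So by \cite[Theorem~1.1]{NS07}, the line bundles with these invariants form a non-empty open subset of a smooth projective variety of dimension $2k$.

\begin{thm}\label{thm:ab}
Let $M$ have rank one, and let $b,b'$ be as in Sec.~\ref{sec:bundles}. If $q^{2(b+b')}>\sqrt3-1$, then $M$ is stable.
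\end{thm}

We first show that curves of small degree have large slope.

\begin{lemma}\label{lem:curve}
Let $0\neq g\in\PP_c$, with $c=\kappa q^{2\mu}$, and suppose that $\dim(M/I_g)_m\leq dm+O(1)$. Then $q^{2(\mu+b')}\leq(1+q^{2d})^{-1}$.
\end{lemma}
\begin{proof}
Choose $s\in M_{b'}$ with $gs\neq0$. Let $V_m$ be the image of $sS_m$ in $M/I_g$. It is a Hilbert space for the norm \eqref{eq:form}, and we identify it with the span of the $se_{k,l}$ with $k+l\leq m$, modulo $\ker g$. Filter it by the weight $k+2l$. Let $\rho_m$ be the operator which equals $q^{2n}$ on the orthogonal complement of the step $n-1$ in the step $n$, and put $t_m=\tr\rho_m$.

The multiplication $S_i:V_m\to V_{m+1}$ by $z_i$ raises the weight by at most $i-1$. Hence \eqref{eq:sysA} and \eqref{eq:sysB} give
$$
t_m=\sum\nolimits_iq^{2i-2}\tr(S_i\rho_mS_i^*)\leq\sum\nolimits_i\tr(\rho_{m+1}S_iS_i^*)\leq\sr(m+b'+\mu)\,t_{m+1}\;.
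$$

Order the pairs $(k,l)$ by weight, and then by $l$. Let $\mathcal G$ be the set of pairs for which $se_{k,l}$ is not a combination of earlier such vectors, modulo $\ker g$. This set is non-empty, and it is closed under decreasing $k$ or $l$. Let $t_\infty$ be the sum of $q^{2k+4l}$ over $\mathcal G$. Then $t_m\to t_\infty$, and $t_m$ is at least the part of this sum with $k+l\leq m$. Multiplying the previous inequalities, we find
$$
t_\infty-t_m\geq t_\infty(1+q^2)\,q^{2(\mu+b')}q^{2m+2}+O(q^{4m})\;.
$$
By hypothesis, $\mathcal G$ consists of $d'\leq d$ full rows $l<d'$, together with pairs for which $k$ is bounded. Therefore
$$
t_\infty-t_m\leq\frac{1-q^{2d'}}{(1-q^2)^2}\,q^{2m+2}+O(q^{4m})\;,\qquad t_\infty\geq\frac{1-q^{4d'}}{(1-q^2)(1-q^4)}\;.
$$
As $t_\infty>0$, it follows that $d'\geq1$ and $q^{2(\mu+b')}\leq(1+q^{2d'})^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
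Since $M$ is indecomposable, it is enough to exclude case (b) of Proposition~\ref{prop:alt}. Suppose that it holds, and put $x=q^{2(b+b')}$. We know that $c\geq\kappa q^{2b}$. By \eqref{eq:subh} and Proposition~\ref{prop:lap}(i), also $c\leq\kappa q^{-2b'}$. So the integer $p$ of Proposition~\ref{prop:alg} satisfies $q^{-2p}\leq(1+q^2)q^{-2b'}$. For $d=p+b$ this gives $q^{2d}\geq x/2$. Lemma~\ref{lem:curve} then yields $x(1+x/2)\leq1$, that is $x\leq\sqrt3-1$.
\end{proof}

\begin{cor}
If $k\geq1$ and $q^{4k}>\sqrt3-1$, then every line bundle with $c_1=0$ and $c_2=k$ carries an instanton, and its Hermite--Einstein metric is unique up to scale. Non-isomorphic line bundles give gauge inequivalent instantons.
\end{cor}
\begin{proof}
We show that one can take $b=b'=k$, using the sheaf cohomology of \cite{NS07} and the regularity argument of \cite{Mum66}. The module $M/Mz_3$ is torsion-free on the line $z_3=0$, whose sheaves are those of a commutative projective line. Its Hilbert polynomial is $m+1$, so it is the trivial line bundle. For $m\geq0$ we get exact sequences
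$$
M_m\to\C^{m+1}\to H^1(M(m-1))\to H^1(M(m))\to0\;.
$$
Once the first map is onto, it is onto for all larger $m$. So the dimension of $H^1(M(m))$ decreases strictly until it is zero. It equals $k$ for $m=-1$ \cite[Remark~1.2]{NS07}. Hence the first map is onto for $m\geq k$, and $M_k$ generates $M$ in large degrees. The dual of $M$ has the same invariants, by Serre duality, so the same holds for it.

Now apply Theorems~\ref{thm:ab} and~\ref{thm}. A gauge equivalence intertwines the operators $Z_j$, so by \eqref{eq:hol} it induces an isomorphism of the graded modules.
\end{proof}

For $k=1$, examples are given by $b=1$ and
$$
\psi=(z_2-\alpha z_1\,,\;z_3-\beta z_1)\;,\qquad\alpha\beta\neq0\;.
$$
In the cokernel of $\psi$, the relation $z_2z_3=qz_3z_2$ becomes $(q-q^2)\alpha\beta z_1^2=0$. So the cokernel vanishes in degree two, and $\psi$ has a right inverse over the sphere algebra. The cokernel is $\bigoplus_mH^1(M(m))$, and it determines $(\alpha,\beta)$. The maximal torus of $\mathrm{SU}_q(3)$ rotates $\alpha$ and $\beta$ independently, so none of these bundles is invariant under a circle.

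\appendix

\section{The proof of Proposition~\ref{prop:lap}}\label{app}

\begin{proof}[Proof of \textup{(i)}]
We use the iteration which defines the minimal semigroup of \cite{Dav77}. Put $\Lambda=\frac12(Y+Y'+\lambda)$, and let $\mathcal J(a)$ be the matrix $x$ which solves $\Lambda x+x\Lambda=\Phi(a)+\Psi(a)$. The map $\mathcal J$ preserves positivity of forms on $H_0^N$, because $\Lambda$ is diagonal and positive. The hypothesis gives $a\leq\mathcal J(a)$, and so $a\leq\|a\|\,\mathcal J^m(1)$ for all $m$.

The $\mathcal J^m(1)$ are functions of $n=k+l$. They decrease to a bounded sequence $\gamma_n\geq0$ with
$$
(q^{-2n}-q^4)(\gamma_{n+1}-\gamma_n)=(q^{-2n}-1)(\gamma_n-\gamma_{n-1})+\lambda\gamma_n\;.
$$
The increments are non-negative. If one of them were positive, all later ones would be bounded below, because $\prod_{n\geq1}(1-q^{2n})/(1-q^{2n+4})>0$. So they all vanish, and $\gamma=0$.
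\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
By \cite[Sec.~4]{DDL08}, $\A=\bigoplus_nV_{(n,n)}$ is a multiplicity-free representation of $\mathcal U_q(\mathfrak{su}(3))$. The polynomials of degree at most $n$ in the $p_{ij}$ make up the first $n+1$ summands. The map $\Delta$ is equivariant. For $x=p_{11}=\sN^{-1}$ one has
$$
\Delta x^n=-\lambda_nx^n+\mathrm{const}\cdot x^{n-1}\;,\qquad\lambda_n=(q^{-2n}-1)(1-q^{2n+4})\;.
$$
So $\Delta=-\lambda_n$ on $V_{(n,n)}$. By (i), the resolvents of $\Delta$ are positive on each $M_N(\A)$. Hence the maps $T_t=e^{t\Delta}$ are unital and completely positive, and they extend to $\CC$.

By the Peter--Weyl orthogonality relations \cite[Ch.~11]{KS97}, the projection of $\CC$ onto $V_{(n,n)}$ has norm at most $C^{n+1}$. Since $\lambda_n$ grows exponentially, $T_t$ is compact for $t>0$. So is the resolvent.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
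We adapt the argument of Bakry and \'Emery \cite{BE85}. Put
$$
\sC=\binom{qW_1}{q^2W_2}\;,\qquad\sR=(W_2,-W_1)\;,
$$
$$
\tW_1=\begin{pmatrix}q^2W_1&0\\-q(1-q^2)W_2&qW_1\end{pmatrix},\qquad
\tW_2=\begin{pmatrix}qW_2&0\\0&q^2W_2\end{pmatrix}.
$$
Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\C^2$. For $a\in\A$, a direct computation on $H_0$ gives
\begin{gather*}
\tW_j\sC=q^2\sC W_j\;,\qquad\tW_j^*\sC=\sC W_j^*+q^{4-j}(1-q^2)\varepsilon_j\;,\\
\sR\sC=0\;,\qquad\sC\sN=q^2\sN\sC\;,\qquad\sC\sC^*+q^4\sR^*\sR=q^2\sN-q^4\;,\\
\sum\nolimits_j\tW_ja\tW_j^*=q^2\Psi(a)-(1-q^2)\sC a\sC^*\;,\\
\sum\nolimits_jq^{2j}\tW_j^*a\tW_j=q^4\Phi(a)+q^4(1-q^2)\sR^*a\sR\;.
\end{gather*}
Let $\widetilde Y$ and $\widetilde Y'$ be the last two sums for $a=1$. Then $\widetilde Y'-\widetilde Y=q^2(1-q^2)(1+q^4)\leq\kappa$.

For a column $\sX$ put $J(\sX)=\sum_j(q^{2j}\tW_j^*\sX W_j+\tW_j\sX W_j^*)$. Using $\Phi(a)=\sC^*a\sC$, the identities above give
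\begin{align*}
J(\sC a)&=q^2\sC(\Phi+\Psi)(a)+(1-q^2)\big(\sC\Phi(a)+q^4a\sC\big)\;,\\
J(a\sC)&=q^2(\Phi+\Psi)(a)\sC-(1-q^2)\sC a\sN\;.
\end{align*}
For $\sX=[\sC,a]$ they also give
$$
\widetilde Y\sX=q^2Y\sX-(1-q^2)\sC\big(Y'a-\Phi(a)\big)\;.
$$
Combining these three formul{\ae}, we obtain
$$
J(\sX)-\widetilde Y\sX-\sX Y'=q^2[\sC,\Delta a]\;.
$$

Put $\Gamma(a,a')=[\sC,a]^*[\sC,a']$ and $\Gamma(a)=\Gamma(a,a)$. Up to a constant, $\Gamma(a,a')$ is the Hermitian product of $\bar\partial a$ and $\bar\partial a'$, so it lies in $\A$. Expanding the inequality
$$
\sum\nolimits_j\big(q^{2j}|\tW_j\sX-\sX W_j|^2+|\tW_j^*\sX-\sX W_j^*|^2\big)\geq0\;,
$$
where $|x|^2=x^*x$, we get the Bochner inequality
$$
\Delta\Gamma(a)\geq2q^2\re\Gamma(a,\Delta a)\;.
$$
So $T_s\Gamma(T_{q^2(t-s)}a)$ increases with $s$, and $\Gamma(T_{q^2t}a)\leq T_t\Gamma(a)$. By \eqref{eq:Leib},
$$
\|a\|^2\geq T_t(a^*a)-|T_ta|^2\geq\int_0^tT_s\Gamma(T_{t-s}a)\,\dd s\geq\int_{q^2t}^t\Gamma(T_sa)\,\dd s\;.
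$$
The Cauchy--Schwarz inequality now gives
$$
\Big\|\int_{q^2t}^te^{-\lambda s}[\sC,T_sa]\,\dd s\Big\|\leq t^{1/2}e^{-q^2\lambda t}\|a\|\;.
$$
Summing over $t\in q^{2\mathbb Z}$, we find $\|[\sC,(\lambda-\Delta)^{-1}a]\|\leq C\lambda^{-1/2}\|a\|$ for all $\lambda>0$. The same holds for $a^*$, so
$$
\|\nabla a\|\leq C\big(\lambda^{1/2}\|a\|+\lambda^{-1/2}\|\Delta a\|\big)\;.
$$
Optimizing in $\lambda$ proves (iii) on $\A$, which is a core for $\Delta$. For matrices, apply the result to each entry.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Fix $\lambda>0$. The algebra $\CC$ acts irreducibly, so its unit ball is weakly dense in that of $B(H)$. By (ii) and a passage to the limit, there are therefore selfadjoint elements $x_n$, lying in a fixed compact subset of $M_N(\CC)$, with $(\lambda-\Delta)x_n=\lambda a_n$ as forms. By (i), $a_n\leq x_n+C/\lambda$. Any limit point $x$ of the $x_n$ satisfies $\Delta x=\lambda x$, so it vanishes by (i). Thus $\limsup\|a_n\|\leq C/\lambda$, and $\lambda$ is arbitrary.
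\end{proof}

\end{document}
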